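\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\thh}{\mathrm{THH}}
\newcommand{\tp}{\mathrm{TP}}
\newcommand{\tc}{\mathrm{TC}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\ba}{\mathbf{a}}

\title{Topological Cyclic Homology of Local Fields\\ by Leading Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

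\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Wang describing the descent spectral sequence for the mod $p$ topological cyclic homology of the ring of integers of a $p$-adic field. One argument covers all primes and all ramification indices. It uses neither $\delta$-rings nor prismatic cohomology, and it computes no higher Tate differentials.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p$ be a prime, and let $K$ be a finite extension of $\mathbb{Q}_p$ with uniformizer $\varpi$, residue field $k$, ramification index $e$ and inertia degree $f_K$. Sending every variable to $\varpi$ makes $\OK$ an algebra over the spherical polynomial ring $\bS[z_0,\dots,z_n]$, and the cyclotomic spectra
\[
T^n=\thh(\OK/\bS[z_0,\dots,z_n];\Zp)
\]
form a cosimplicial resolution of $\thh(\OK;\Zp)$. From this resolution Liu and Wang \cite{LW} constructed the \emph{descent spectral sequence}
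\[
E^2_{i,j}=E^2_{i,j}(\tc(\OK);\Fp)\Rightarrow\tc_{i+j}(\OK;\Fp),
\]
whose $E^1$-term is the mapping fiber of
\[
\can-\varphi:\pi_*((T^\bullet)^{h\bT};\Fp)\to\pi_*((T^\bullet)^{t\bT};\Fp).
\]
The aim of this paper is a short proof of their main theorem.

\begin{thm}[Liu--Wang]\label{T:main}
Put $d=[K(\zeta_p):K]$. There are explicit classes
\[
\beta\in E^2_{0,2d},\qquad\lambda\in E^2_{-1,0},\qquad\gamma\in E^2_{-1,2d+2},\qquad\alpha^{(j)}_{i,l}\in E^2_{-1,2j},
\]
where $1\leq i\leq e$, $1\leq j\leq d$ and $1\leq l\leq f_K$, such that the non-zero columns of the $E^2$-term are the free $\Fp[\beta]$-modules
\[
E^2_{0,*}=\Fp[\beta],\qquad
E^2_{-1,*}=\Fp[\beta]\{\lambda,\gamma\}\oplus\Fp[\beta]\{\alpha^{(j)}_{i,l}\},\qquad
E^2_{-2,*}=\Fp[\beta]\{\lambda\gamma\}.
\]
In particular $E^2_{i,j}=0$ for $j$ odd, and the spectral sequence collapses at $E^2$.
\end{thm}

The classes are written down in Definition \ref{D:classes}. To prove the theorem, we show in \S\ref{S:descent} that the row $E^2_{*,2j}$ is the total cohomology of a square
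\begin{equation}\label{E:square}
\begin{gathered}
\xymatrix{
M^0_j\ar[r]^{\nabla}\ar[d]_{1-\varphi}&M^1_j\ar[d]^{1-\varphi}\\
k[[z]]\ar[r]^{\nabla}&zk[[z]],
}
\end{gathered}
\end{equation}
in which $M^0_j$ and $M^1_j$ are ideals of $k[[z]]$. We determine the maps only to leading order:
\begin{equation}\label{E:leading}
\nabla(z^n)=nz^n+\cdots,\qquad\varphi(f)=(f/E^{j-q})^p+\cdots\quad\text{for }f\in M^q_j,
\end{equation}
where $E$ is an Eisenstein polynomial of $\varpi$. This suffices, provided that the vertical cohomology is taken first (\S\ref{S:E2}). Put $\nu_s=pes/(p-1)$. Apart from a possible copy of $\Fp$, the cokernel of the $q$-th column has a $k$-worth of classes for each exponent $n$ prime to $p$ with $0<n<\nu_{j-q}$. For such $n$ the leading term of $\nabla$ does not vanish, so the two cokernels cancel below $\nu_{j-1}$. Exactly $e$ exponents remain, and they give the classes $\alpha$. The copies of $\Fp$ in the kernels and cokernels give the $\beta$-multiples of $1$, $\lambda$, $\gamma$ and $\lambda\gamma$.

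The delicate point is the formula for $\varphi$ on $M^1_j$, which involves the Frobenius of $\pi_0(T^1)^{t\bT}$. We obtain it in \S\ref{S:basis} without describing this ring. The spectrum $T^1$ is a base change of $\thh(\bS[z]/\bS[z_0,z_1])$, which is graded, and the Frobenius multiplies the grading by $p$. Once a homogeneous basis has been chosen, the required estimate is a count of degrees.

\begin{rem}
The only computations of topological Hochschild homology that we import are those for $T^0$ and for $\Fp$, recalled in \S\ref{S:thh}. They are also the starting point of \cite{LW}, and no result of that paper is used. Our argument bypasses the $E^2$-terms for $\tc^-$ and $\tp$, so it does not determine them. Nor do we discuss the additive extensions at $p=2$. These are separate results of \cite{LW}.
\end{rem}

\subsection*{Relation with other works}

The first calculations of $\tc_*(\OK;\Fp)$, due to B\"okstedt--Madsen \cite{BoM}, Tsalidis \cite{Ts}, Rognes \cite{Ro} and Hesselholt--Madsen \cite{HM03}, assume that $p$ is odd or that $e=1$. They go through the differentials of the Tate spectral sequence. Liu and Wang treat every $K$. They describe $\pi_0(T^1)^{t\bT}$ as a $\delta$-ring, find all differentials of an algebraic Tate spectral sequence, and then study $\can-\varphi$ on the result; small values of $e$ need an auxiliary ramified extension. From their paper we take the descent spectral sequence, the normalization of $E$ and the refined Nygaard filtration.

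The closest earlier work is that of Antieau--Krause--Nikolaus and Krause--Senger. In \cite[\S4]{AKN24}, the syntomic cohomology of $\OK$ is presented by a square of the form \eqref{E:square}, obtained from the descent complex by means of a linear functional in degree one. Krause and Senger \cite[\S2.2]{KS} use that square to reprove the theorem for $K=\mathbb{Q}_p$, and theirs is the simplest earlier calculation known to us. For $K=\mathbb{Q}_p$, both the formulas \eqref{E:leading} and the idea of taking vertical cohomology first are in their paper. Our \S\ref{S:E2} is a version of their calculation for arbitrary $K$. It treats all weights at once, in place of their separate low-weight cases and $v_1$-Bockstein spectral sequence.

The main simplification lies in the way \eqref{E:square} and \eqref{E:leading} are reached. In \cite{KS} they are deduced from \cite{AKN24}, which rests on filtered prismatic cohomology relative to $\delta$-rings \cite{AKN23} and on an explicit analysis of prismatic envelopes \cite[\S3]{AKN24}. Here they are proved directly, in \S\S\ref{S:basis}--\ref{S:descent}, from the grading on the cyclic bar construction. That grading is an old tool; see for example \cite{HM97}.

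Analyzing $1-\varphi$ through the filtration by powers of $z$ goes back to the classical syntomic calculations, such as \cite{Ku}, which mirror the unit filtration of \cite{BK}. Truncating the descent complex at its $1$-cocycles is also used in \cite{DZ}, for prismatic crystals. Finally, the syntomic cohomology of $\OK$ can be obtained from the comparison theorem of Bhatt--Mathew \cite{BM} together with the Galois cohomology of $K$. We use neither.

\subsection*{Notation and conventions}

Put $W=W(k)$ and $A=W[[z]]$, and let $\varphi$ be the endomorphism of $A$ extending the Frobenius of $W$ by $z\mapsto z^p$. Let $E\in W[z]$ be the minimal polynomial of $\varpi$, scaled so that $E(0)=p$. Its image in $k[[z]]$, still written $E$, is $\mu z^e$ for some $\mu\in k^\times$. The order of vanishing on $k[[z]]$ is written $\ord$, and the \emph{leading term} of a series is its term of lowest order. Divided power algebras are written $R\langle t_1,\dots,t_n\rangle$.

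A \emph{cyclotomic ring} is an $E_\infty$-algebra in the cyclotomic spectra of \cite{NS}. For a bounded below $p$-complete spectrum with an action of the circle $\bT$, we identify $(-)^{t\bT}$ with $((-)^{tC_p})^{h\bT}$ \cite[Lemma II.4.2]{NS}. The base used in \cite{LW} is $\bS_W[z_0,\dots,z_n]$, where $\bS_W$ denotes the spherical Witt vectors. This gives the same $T^\bullet$ after $p$-completion, because $\thh(\bS_W)\to\bS_W$ is a $p$-adic equivalence.

\section{Relative THH and its Frobenius}\label{S:thh}

Let $P=\mathbb{N}^r$. Then $\thh(\bS[P])=\bS[B^{\mathrm{cy}}P]$. Its Frobenius is induced by a map of $E_\infty$-monoids $B^{\mathrm{cy}}P\to(B^{\mathrm{cy}}P)^{hC_p}$ lying over $p:P\to P$. Give $\bS[P]$ the trivial action and the Frobenius induced by $p$. The augmentation $\thh(\bS[P])\to\bS[P]$ is then a map of cyclotomic rings, so for every $E_\infty$-algebra $R$ over $\bS[P]$ we get a cyclotomic ring
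\[
\thh(R/\bS[P])=\thh(R)\otimes_{\thh(\bS[P])}\bS[P];
\]
see \cite[\S11.1]{BMS}. This construction preserves pushouts of pairs $(R,\bS[P])$.

\begin{thm}[{\cite[Proposition 11.10]{BMS}}]\label{T:BMS}
For some generator $\xi$ of the ideal $EA$, we have
\[
\pi_*T^0=\OK[u],\qquad\pi_*(T^0)^{h\bT}=A[u,v]/(uv-\xi),\qquad\pi_*(T^0)^{t\bT}=A[\sigma^{\pm1}],
\]
where $|u|=|\sigma|=2$, $|v|=-2$, and $z$ comes from $\pi_0\bS[z]$. The map $\pi_*(T^0)^{h\bT}\to\pi_*T^0$ is reduction modulo $v$. The map $\can$ is $A$-linear, the Frobenius is $\varphi$-semilinear, and
\[
\can(u)=\xi\sigma,\quad\can(v)=\sigma^{-1},\qquad\varphi(u)=\sigma,\quad\varphi(v)=\varphi(\xi)\sigma^{-1}.
\]
\end{thm}

\begin{lem}\label{L:normalize}
The generators may be chosen so that $\xi=E$.
\end{lem}

\begin{proof}
For $c\in A^\times$, replacing $(u,v,\sigma)$ by $(cu,\varphi(c)^{-1}v,\varphi(c)\sigma)$ replaces $\xi$ by $c\xi/\varphi(c)$. So we must write $\xi/E$ as $\varphi(c)/c$. Every $y\in1+zA$ has this form, with $c=\prod_{r\geq0}\varphi^r(y)^{-1}$. It therefore suffices to treat the constant term $\xi(0)/p$.

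By \cite[\S IV.4]{NS}, there is a map of cyclotomic rings $\Zp\to\thh(\Fp)$, where $\Zp$ has the trivial cyclotomic structure. On $\pi_{-2}\Zp^{h\bT}=H^2(B\bT;\Zp)$, the Frobenius is $\can$ composed with pullback along the $p$-th power map of $\bT$, so it equals $p\cdot\can$. Hence the image $v_0\in\pi_{-2}\thh(k)^{h\bT}$ of a generator satisfies $\varphi(v_0)=p\,\can(v_0)$, and $\can(v_0)$ is a unit.

Now $\thh(k)=T^0\otimes_{\bS[z]}\bS$, so Theorem \ref{T:BMS} describes $\thh(k)$ on setting $z=0$. There $v=wv_0$ with $w\in W^\times$. Comparing the formulas for $\varphi(v)$ and $\varphi(v_0)$ gives $\varphi(\xi(0))=p\,\varphi(w)/w$. Thus $\xi(0)/p=\varphi(c)/c$ for $c=\varphi^{-1}(w)$.
\end{proof}

We fix such generators from now on.

\begin{lem}\label{L:free}
Let $V$ be a $T^0$-module in spectra with $\bT$-action. Suppose that $\pi_*V$ is free over $\OK[u]$ on classes $x_\iota$ of even non-negative degrees, finitely many in each degree. Then each $x_\iota$ lifts to $\pi_*V^{h\bT}$, and for any lifts $\tilde x_\iota$ we have, degree by degree,
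\[
\pi_*V^{h\bT}=\prod_\iota\pi_*(T^0)^{h\bT}\cdot\tilde x_\iota,\qquad
\pi_*V^{t\bT}=\prod_\iota A[\sigma^{\pm1}]\cdot\can(\tilde x_\iota).
\]
\end{lem}

\begin{proof}
The homotopy fixed point spectral sequence lies in even degrees, so lifts exist. They define an equivariant equivalence $\bigoplus_\iota\Sigma^{|x_\iota|}T^0\to V$. The connectivity of the summands tends to infinity. Hence the sum is also a product, and this remains true after taking homotopy orbits. So both $(-)^{h\bT}$ and $(-)^{t\bT}$ carry it to a product.
\end{proof}

\section{A homogeneous basis of \texorpdfstring{$\tp_0(\OK/\bS[z_0,\dots,z_n])$}{relative TP}}\label{S:basis}

Let $X=\thh(\bS[z]/\bS[z_0,z_1])$, where both variables map to $z$. Then $X=\bS[Y]$, where $Y$ is the pushout of $E_\infty$-monoids
\[
B^{\mathrm{cy}}\mathbb{N}\leftarrow B^{\mathrm{cy}}\mathbb{N}^2\to\mathbb{N}^2.
\]
We have $\pi_0Y=\mathbb{N}$. Write $Y_m$ for the components and $X_m=\bS[Y_m]$, so that $X=\bigoplus_{m\geq0}X_m$, and call $m$ the \emph{weight}. The Frobenius of $X$ is induced by a map $Y\to Y^{hC_p}$ which multiplies weights by $p$. Hence the Frobenius of $T^0\otimes X$ restricts to equivariant maps
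\begin{equation}\label{E:weight}
T^0\otimes X_m\to(T^0\otimes X_{pm})^{tC_p}.
\end{equation}

The integral homology of $X$ is $\mathrm{HH}_*(\mathbb{Z}[z]/\mathbb{Z}[z_0,z_1])$. In the coordinates $z_0$ and $y=z_1-z_0$, this is
\[
\mathbb{Z}[z_0]\otimes\mathrm{HH}_*(\mathbb{Z}/\mathbb{Z}[y])=\mathbb{Z}[z_0]\langle t\rangle,
\]
with $t$ of degree $2$ and weight $1$, since $\mathrm{HH}(\mathbb{Z}/\mathbb{Z}[y])$ is the bar construction of the exterior algebra $\mathbb{Z}\otimes^L_{\mathbb{Z}[y]}\mathbb{Z}$. Non-equivariantly $T^0$ is an $\OK$-algebra, and therefore
\begin{equation}\label{E:TX}
\pi_*(T^0\otimes X)=\OK[u][z_0]\langle t\rangle.
\end{equation}

\begin{lem}\label{L:lifts}
After multiplying $t$ by a unit of $\OK$, there are lifts $\tilde g_a\in\pi_{2a}(T^0\otimes X_a)^{h\bT}$ of the divided powers $t^{[a]}$ such that $\tilde g_0=1$ and $\can(\tilde g_1)=(z_1-z_0)\sigma$.
\end{lem}

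\begin{proof}
Lifts exist by Lemma \ref{L:free}, so only $\tilde g_1$ needs attention. The space $Y_1$ is the homotopy pushout of $\bT\leftarrow\bT\sqcup\bT\to\{z_0,z_1\}$. This is a $2$-sphere rotating about its poles $z_0$ and $z_1$. It is built from the poles by attaching one free $\bT$-cell, which the Tate construction kills. So $z_0,z_1$ is an $A$-basis of $\pi_0(T^0\otimes X_1)^{t\bT}$.

Write $X_1=\bS z_0\oplus X_1'$, where $X_1'$ is the fiber of $\bS[Y_1]\to\bS$. Then $z_1-z_0$ is a basis of $\pi_0(T^0\otimes X_1')^{t\bT}$. On the other hand, $\pi_*(T^0\otimes X_1')$ is free on $t$. By Lemma \ref{L:free}, $\can$ takes a lift of $t$ to a unit of $A$ times $(z_1-z_0)\sigma$. Divide the lift by this unit, and rescale $t$ accordingly.
\end{proof}

We regard $T^n$ as a $T^0$-algebra through $z\mapsto z_0$, and write $z$ for $z_0$ in its homotopy groups. Compatibility with pushouts gives equivalences of cyclotomic rings
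\begin{equation}\label{E:base-change}
T^1=T^0\otimes_{\bS[z_0]}X,\qquad T^n=T^1\otimes_{T^0}\dots\otimes_{T^0}T^1,
\end{equation}
where the $i$-th factor carries the variables $(z_0,z_i)$. Together with \eqref{E:TX}, they show that
\begin{equation}\label{E:THH}
\pi_*T^n=\OK[u]\langle t_1,\dots,t_n\rangle,
\end{equation}
with $t_i$ the image of $t$ in the $i$-th factor. These groups are finitely generated over $\OK$, so no further $p$-completion is needed in \eqref{E:base-change}.

Put $B^n=\pi_0(T^n)^{t\bT}$. Its \emph{Nygaard filtration} is the multiplicative filtration
\[
\cN^{\geq m}=\sigma^{-m}\can\bigl(\pi_{2m}(T^n)^{h\bT}\bigr).
\]
Let $g_a\in B^1$ be the image of $\sigma^{-a}\can(\tilde g_a)$; thus $g_0=1$ and $g_1=z_1-z$. For $\ba=(a_1,\dots,a_n)$, let $g_\ba\in B^n$ be the product of the $g_{a_i}$, each taken in the $i$-th factor, and put $|\ba|=\sum a_i$.

\begin{prop}\label{P:basis}
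The groups $\pi_*(T^n)^{h\bT}$ and $\pi_*(T^n)^{t\bT}$ vanish in odd degrees, and $\can$ is injective. Moreover:
\begin{enumerate}
\item[(1)] $B^n=\prod_\ba Ag_\ba$ and $\cN^{\geq m}=\prod_\ba E^{\max(m-|\ba|,0)}Ag_\ba$.
\item[(2)] The graded ring $\Gr_\cN B^n$ is $\OK[u]\langle t_1,\dots,t_n\rangle$. The classes of $E$, $z_i-z$ and $g_\ba$ are $u$, $t_i$ and $\prod t_i^{[a_i]}$.
\item[(3)] The cosimplicial operator attached to $\psi:[n]\to[n']$ is $W$-linear, preserves the Nygaard filtration, and sends $\sigma$ into $(1+\cN^{\geq1})\sigma$. On $\Gr_\cN$ it sends $t_i^{[a]}$ to $(t_{\psi(i)}-t_{\psi(0)})^{[a]}$, where $t_0=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{L:free}, applied to \eqref{E:THH}, gives the first sentence and (1). It also identifies $\Gr_\cN B^n=\pi_*(T^n)^{h\bT}/v$ with $\pi_*T^n$, which gives (2).

Cosimplicial operators multiply $\sigma$ by a unit, so they preserve $\cN^{\geq m}$. They induce the identity on $B^n/\cN^{\geq1}=\OK$. As $W$ is \'etale over $\Zp$ and the filtration is separated, they are $W$-linear. The operator $[n']\to[0]$ sends $\psi(\sigma)/\sigma$ to $1$, so this ratio lies in $1+\cN^{\geq1}$. Finally, $\psi$ sends $z_i-z_0$ to $z_{\psi(i)}-z_{\psi(0)}$, and it respects divided powers because $\Gr_\cN B^{n'}$ is torsion free.
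\end{proof}

Let $\kappa:B^1\to A$ be the $A$-linear map that extracts the coefficient of $g_1$. Identifying $\pi_*(T^1)^{h\bT}$ with its image under $\can$, define $h_a\in B^1$ by
\[
\varphi(g_a\sigma^a)=h_a\sigma^a.
\]
The next result is all we need to know about the Frobenius in two variables.

\begin{prop}\label{P:frob}
The coefficient $\kappa$ satisfies:
\begin{enumerate}
\item[(1)] $\kappa(h_a)\in z^{pa-1}A$ for $a\geq1$;
\item[(2)] $\kappa(g_1^a)\in z^{a-1}E^aA$ for $a\geq2$;
\item[(3)] $\kappa(h_1)\equiv z^{p-1}\bmod(p,z^p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J_m\subset B^1$ be the image of $\pi_0(T^0\otimes X_m)^{t\bT}$. The classes $z_0^{m-a}\tilde g_a$ with $0\leq a\leq m$ lift a basis of $\pi_*(T^0\otimes X_m)$. By Lemma \ref{L:free},
\[
J_m=\sum_{a\leq m}Az^{m-a}g_a,\qquad\text{so}\qquad\kappa(J_m)\subset z^{m-1}A\quad(m\geq1).
\]
By \eqref{E:weight} we have $h_a\in J_{pa}$. This proves (1).

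Likewise $g_1^a\in J_a$, so $z^{a-1}$ divides $\kappa(g_1^a)$. Proposition \ref{P:basis} gives $g_1^a-a!\,g_a\in\cN^{\geq a+1}$, so $E^a$ divides $\kappa(g_1^a)$ when $a\geq2$. Since $z$ and $E$ are coprime, (2) follows.

Applying $\varphi$ to $g_1=v\cdot g_1\sigma$ gives
\[
\varphi(E)h_1=z_1^p-z^p=\sum_{a=1}^p\binom pa z^{p-a}g_1^a.
\]
Write $\kappa(h_1)=cz^{p-1}$, using (1). By (2), $\varphi(E)c\in p+E^2A$. At $z=0$ this reads $p\,c(0)\equiv p\bmod p^2$, which proves (3).
\end{proof}

\section{Reduction of the descent spectral sequence}\label{S:descent}

We first recall the spectral sequence. The cosimplicial ring $T^\bullet$ is the $p$-completed \v Cech conerve of $\thh(\OK;\Zp)\to T^0$, a map whose fiber $I$ is $1$-connective. The fiber of $\thh(\OK;\Zp)\to\Tot_nT^\bullet$ is the $(n+1)$-st tensor power of $I$ over $\thh(\OK;\Zp)$ \cite[Proposition 2.14]{MNN}, so it is $(n+1)$-connective. Hence the resolution converges, and it still converges after taking homotopy fixed points, homotopy orbits or Tate constructions. Thus $\tc(\OK;\Fp)$ is the limit of the tower
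\[
\mathrm{fib}\bigl(\can-\varphi:\Tot_n(T^\bullet)^{h\bT}\to\Tot_{n-1}(T^\bullet)^{t\bT}\bigr)/p.
\]
The descent spectral sequence is the spectral sequence of this tower. Its differentials are $d^r:E^r_{i,j}\to E^r_{i-r,j+r-1}$.

For $j\in\mathbb{Z}$, consider the cochain complexes
\[
C_j^\bullet=\pi_{2j}((T^\bullet)^{t\bT};\Fp)=(B^\bullet/p)\sigma^j,\qquad N_j^\bullet=\pi_{2j}((T^\bullet)^{h\bT};\Fp),
\]
whose differential $\partial$ is the alternating sum of the cofaces. By Proposition \ref{P:basis}, $\can$ embeds $N_j$ in $C_j$, and the odd rows of the $E^1$-term vanish. We have $E^2_{-q,2j}=H^q(S_j)$, where
\[
S_j^q=N_j^q\oplus C_j^{q-1},\qquad D(x,y)=(\partial x,\ x-\varphi(x)-\partial y).
\]
Products are given by the usual formula for the homotopy equalizer of two ring maps: for $(x,y)$ of degree $q$,
\begin{equation}\label{E:product}
(x,y)(x',y')=\bigl(x\cup x',\ y\cup\varphi(x')+(-1)^qx\cup y'\bigr).
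\end{equation}

The \emph{refined Nygaard filtration} of \cite{LW}, rescaled to have integer indices, is
\[
F^mC_j^n=\Bigl\{\sum_\ba c_\ba g_\ba\sigma^j\ :\ c_\ba\in k[[z]],\ \ \ord(c_\ba)+e|\ba|\geq m\text{ for all }\ba\Bigr\}.
\]
It is complete. By Proposition \ref{P:basis}(1), we have $N_j=F^{ej}C_j$, and $F^m$ is the image of $\sum_{i+ea\geq m}z^i\cN^{\geq a}\sigma^j$. The second description shows that $F$ is multiplicative. Since every $z_i$ lies in $F^1$, it also shows that the cosimplicial operators preserve $F$.

Define a $k[[z]]$-linear map
\[
\rho:C_j^1\to zk[[z]],\qquad\rho(x\sigma^j)=z\,\kappa(x).
\]
If one thinks of $g_1$ as $dz$, then $\rho$ is the coefficient of $dz/z$.

\begin{prop}\label{P:poincare}
For all $j,m\in\mathbb{Z}$, the complex $F^mC_j$ is exact in degrees $\geq2$, and $\rho$ maps its group of $1$-cocycles bijectively onto $z^{\max(m-e,0)+1}k[[z]]$.
\end{prop}

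\begin{proof}
Filter $zk[[z]]$ by the ideals in the statement, and place it in degree one. Let $C_j^{\geq1}$ be $C_j$ with its degree zero term deleted. Then $\rho:C_j^{\geq1}\to zk[[z]]$ is a filtered chain map, and we must show that it is a quasi-isomorphism on each $F^m$. Both filtrations are complete, so it suffices to check this on each $\Gr^m_F$.

Put $\Gamma^n=k\langle t_1,\dots,t_n\rangle$. By Proposition \ref{P:basis}, the cosimplicial operators fix the class of $\sigma^j$ in the associated graded, and
\[
\Gr_FC_j^n\cong k[z]\otimes_k\Gamma^n,
\]
with $z$ in filtration $1$ and $t_i$ in filtration $e$. An operator $\psi$ acts on $\Gamma^\bullet$ as in Proposition \ref{P:basis}(3). It sends $z$ to $z$ if $e>1$, and to $z+t_{\psi(0)}$ if $e=1$. In either case the degree in the $t_i$ defines a finite decreasing filtration of the complex $\Gr^m_FC_j^{\geq1}$. Its subquotients are $z^{m-ea}\,\Gamma_a^{\geq1}$ for $0\leq a\leq m/e$, where $\Gamma_a^\bullet$ is the part of $\Gamma^\bullet$ of degree $a$ in the $t_i$.

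In the coordinates $t_i-t_{i-1}$, the complex $\Gamma^\bullet$ is the cobar complex of the coalgebra $k\langle t\rangle$, that is, the graded dual of the bar complex of a polynomial ring $k[x]$. Its cohomology is $\mathrm{Ext}^*_{k[x]}(k,k)$, with basis $1\in\Gamma^0$ and $t_1\in\Gamma^1$. Since $\Gamma^0=k$, the cohomology of $\Gamma^{\geq1}$ is $kt_1$. So the subquotients with $a\neq1$ are acyclic. The one with $a=1$ is present exactly when $m\geq e$, and then $\rho$ maps its cohomology $kz^{m-e}t_1$ isomorphically onto $kz^{m-e+1}$.
\end{proof}

We may therefore replace $C_j$ and $N_j=F^{ej}C_j$ by their subcomplexes of $0$-cochains and $1$-cocycles, which $\varphi$ respects. In degree zero we drop the factor $\sigma^j$, and in degree one we apply $\rho$. This identifies a quasi-isomorphic subcomplex of $S_j$ with the total complex of the square \eqref{E:square}, where
\[
M^q_j=E^{\max(j-q,0)}z^qk[[z]]\quad(q=0,1),\qquad\nabla=\rho\,\partial.
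\]

\begin{prop}\label{P:leading}
The maps in \eqref{E:square} have the following leading terms.
\begin{enumerate}
\item[(1)] If $f\in z^nk[[z]]$, then $\nabla f\equiv nf\bmod z^{n+1}$.
\item[(2)] If $f\in M^q_j$, then $\varphi(f)\in(f/E^{j-q})^p\,(1+zk[[z]])$. For $q=0$, we have $\varphi(f)=(f/E^j)^p$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $f=z^nw$. The two cofaces of $w\sigma^j$ agree modulo $F^e$, by Proposition \ref{P:basis}(3). Hence
\[
\partial(f\sigma^j)\equiv(z_1^n-z^n)w\sigma^j=\sum_{a=1}^n\binom na z^{n-a}g_1^a\,w\sigma^j\mod F^{n+e}.
\]
Now $\rho(F^{n+e})\subset z^{n+1}k[[z]]$. The term $a=1$ contributes $nf$, and the other terms contribute multiples of $z^{n+1}$ by Proposition \ref{P:frob}(2).

(2) An element $cg_a\sigma^j$ of $N^1_j$ is the product of $g_a\sigma^a$ with $cv^{a-j}$ if $a\geq j$, and with $(cE^{a-j})u^{j-a}$ if $a<j$. Since $\varphi$ is the $p$-th power map on $A/p$, in both cases
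\[
\varphi(cg_a\sigma^j)=(cE^{a-j})^p\,h_a\sigma^j.
\]
The same computation with $a=0$ gives the formula for $q=0$.

Let $q=1$ and $f\neq0$, and let $\omega=\sum_ac_ag_a\sigma^j$ be the cocycle with $\rho(\omega)=zc_1=f$. Proposition \ref{P:poincare} shows that $\omega\in F^{\ord(c_1)+e}$. Equivalently,
\begin{equation}\label{E:orders}
\ord(c_aE^{a-j})\geq\ord(c_1E^{1-j})\quad\text{for all }a.
\end{equation}
For large $r$, the sum of the terms of $\omega$ with $a\geq r$ lies in $v^{r-j}N^1_r$, so its image under $\varphi$ is divisible by $E^{p(r-j)}$. We may thus compute term by term. As $\kappa(h_0)=\kappa(1)=0$, we get
\[
\rho(\varphi(\omega))=\sum_{a\geq1}(c_aE^{a-j})^p\,z\,\kappa(h_a).
\]
By Proposition \ref{P:frob}, $z\kappa(h_1)$ has leading term $z^p$, while $z\kappa(h_a)$ is divisible by $z^{2p}$ for $a\geq2$. In view of \eqref{E:orders}, the sum has the same leading term as $(zc_1E^{1-j})^p=(f/E^{j-1})^p$.
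\end{proof}

\section{The \texorpdfstring{$E^2$}{E2}-term with \texorpdfstring{$\Fp$}{Fp}-coefficients}\label{S:E2}

Recall that $\nu_s=pes/(p-1)$ for $s\in\mathbb{Z}$. Whenever $\nu_s$ is an integer, it is a multiple of $p$.

\begin{lem}\label{L:d}
The element $E^{ps}$ is a $(p-1)$-st power in $k((z))$ if and only if $d\mid s$.
\end{lem}

\begin{proof}
By Hensel's lemma, principal units are $(p-1)$-st powers in both $k((z))$ and $K$. So the Teichm\"uller lift and $z\mapsto\varpi$ identify the multiplicative groups of the two fields modulo $(p-1)$-st powers. The Eisenstein equation $E(\varpi)=0$ shows that the class of $E=\mu z^e$, which is also the class of $E^p$, corresponds to the class of $-p$. Now $K$ contains the $(p-1)$-st roots of unity, and $K(\zeta_p)=K((-p)^{1/(p-1)})$. By Kummer theory, the class of $-p$ has order $d$.
\end{proof}

Fix $b\in k[[z]]$ with $b^{p-1}=E^{pd}$; it is a monomial of degree $\nu_d$. Also fix $\tau\in k$ with $\mathrm{Tr}_{k/\Fp}(\tau)\neq0$. Let $Z^q_j$ and $Q^q_j$ be the kernel and cokernel of
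\[
1-\varphi:M^q_j\to z^qk[[z]],
\]
and give $Q^q_j$ the filtration induced by $\ord$.

\begin{lem}\label{L:AS}
Let $q\in\{0,1\}$ and $j\in\mathbb{Z}$, and put $s=j-q$.
\begin{enumerate}
\item[(1)] The elements of $z^qk[[z]]$ of order $>\nu_s$ lie in $M^q_j$. On this subgroup $1-\varphi$ is bijective, with inverse $\sum_{r\geq0}\varphi^r$.
\item[(2)] If $s=md$ with $m\geq q$, then $Z^q_j\cong\Fp$ is generated by an element with leading term $b^m$. Otherwise $Z^q_j=0$.
\item[(3)] The filtration on $Q^q_j$ is finite, and
\[
\Gr^nQ^q_j=\begin{cases}
k\,z^n&\text{if }0<n<\nu_s\text{ and }p\nmid n,\\
\Fp\,\tau b^m&\text{if }n=\nu_s\text{ and }s=md\text{ with }m\geq q,\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\in M^q_j$ have leading term $xz^n$. By Proposition \ref{P:leading}(2), $\varphi(f)$ has leading term $\mu^{-ps}x^pz^{n'}$, where
\[
n'=p(n-es),\qquad\text{that is,}\qquad n'-\nu_s=p(n-\nu_s).
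\]
If $n>\nu_s$, then $n'>n$. Since $\nu_s\geq es$ for $s\geq0$, and $M^q_j=z^qk[[z]]$ for $s\leq0$, this gives (1). In particular the filtration on $Q^q_j$ is finite.

If $n<\nu_s$, which forces $s>0$, then $n'<n$, and $f-\varphi(f)$ has leading term $-\mu^{-ps}x^pz^{n'}$. As $n$ runs through the integers in $[es+q,\nu_s)$, the exponent $n'$ runs through all multiples of $p$ in $[q,\nu_s)$. Every non-zero coefficient occurs, since $k$ is perfect. Elements of order $\geq\nu_s$ have images of order $\geq\nu_s$. This proves (3) for $n<\nu_s$, and shows that a non-zero element of $Z^q_j$ must have order exactly $\nu_s$.

The order $\nu_s$ occurs in $z^qk[[z]]$ precisely when $\nu_s\in\mathbb{Z}$ and $s\geq q$. It then occurs in $M^q_j$ too, because $\nu_s=es+\nu_s/p$. In this case, by what we have shown, the coefficient of $z^{\nu_s}$ identifies $Z^q_j$ and $\Gr^{\nu_s}Q^q_j$ with the kernel and cokernel of
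\[
k\to k,\qquad x\mapsto x-\mu^{-ps}x^p.
\]
A non-zero $x$ in the kernel satisfies $(xz^{\nu_s})^{p-1}=E^{ps}$. So if $d\nmid s$, the map is injective by Lemma \ref{L:d}, hence bijective. If $s=md$, the substitution $xz^{\nu_s}=yb^m$ turns it into $y\mapsto y-y^p$. The kernel of this map is $\Fp$, and its image is the kernel of the trace.
\end{proof}

\begin{prop}\label{P:E2}
For every $j\in\mathbb{Z}$, we have $E^2_{0,2j}=Z^0_j$ and $E^2_{-2,2j}=\Gr^{\nu_{j-1}}Q^1_j$, the latter being zero if $\nu_{j-1}\notin\mathbb{Z}$. There is an exact sequence
\[
0\to Z^1_j\to E^2_{-1,2j}\to(Q^0_j)^{>\nu_{j-1}}\to0,
\]
whose last term is the part of $Q^0_j$ of filtration $>\nu_{j-1}$. The maps are $x\mapsto(x,0)$ and $(x,y)\mapsto y$. All other groups $E^2_{i,2j}$ vanish.
\end{prop}

\begin{proof}
We take the vertical cohomology of \eqref{E:square} first. With only two columns there are no higher differentials, so it suffices to find the kernels and cokernels of $\nabla:Z^0_j\to Z^1_j$ and $\nabla:Q^0_j\to Q^1_j$.

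Non-zero elements of $Z^0_j$ and $Z^1_j$ have orders $\nu_j$ and $\nu_{j-1}<\nu_j$ respectively. Since $\nabla$ does not lower orders, the first map is zero.

By Proposition \ref{P:leading}(1), the second map is filtered and multiplies $\Gr^n$ by $n$. By Lemma \ref{L:AS}(3), it is therefore bijective on $\Gr^n$ for all $n<\nu_{j-1}$. The source has no graded piece at $\nu_{j-1}$, because this number is less than $\nu_j$ and is not an integer prime to $p$. The target vanishes above $\nu_{j-1}$. So the kernel is $(Q^0_j)^{>\nu_{j-1}}$ and the cokernel is $\Gr^{\nu_{j-1}}Q^1_j$.
\end{proof}

For $j\geq0$, the number of integers prime to $p$ in $[0,\nu_j)$ is $\lceil\nu_j\rceil-\lceil\nu_j/p\rceil$. This equals $ej$, since $\nu_j-\nu_j/p=ej$. Thus for $j\geq1$, the interval $(\nu_{j-1},\nu_j)$ contains exactly $e$ integers prime to $p$. Call them $n_{j,1}<\dots<n_{j,e}$. Let $\epsilon_1,\dots,\epsilon_{f_K}$ be an $\Fp$-basis of $k$.

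\begin{defn}\label{D:classes}
The classes of Theorem \ref{T:main} are those of the following cocycles in the total complex of \eqref{E:square}.
\begin{itemize}
\item $\beta$ is $b\in Z^0_d$.
\item $\lambda$ is $(0,\tau)$, with $j=0$. Here $\nabla\tau=0$ by Proposition \ref{P:basis}(3).
\item $\gamma$ is $(\gamma_0,0)$, where $\gamma_0\in Z^1_{d+1}$ has leading term $b$. Explicitly, $\gamma_0=\lim_r\varphi^r(b)$, computed in $M^1_{d+1}$.
\item $\alpha^{(j)}_{i,l}$ is $\bigl(\sum_{r\geq0}\varphi^r(\nabla f),\,f\bigr)$, where $f=\epsilon_lz^{n_{j,i}}$. The series converges in $M^1_j$ by Lemma \ref{L:AS}(1).
\end{itemize}
\end{defn}

\begin{proof}[Proof of Theorem \ref{T:main}]
By \eqref{E:product} and the $k[[z]]$-linearity of $\rho$, the class $\beta$ acts on all four corners of \eqref{E:square} as multiplication by $b$. The same formula shows that $\lambda\gamma$ is represented by $\tau\gamma_0$ in the lower right corner. We now read off the groups from Proposition \ref{P:E2} and Lemma \ref{L:AS}; below, $m$ runs through the non-negative integers.

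The non-zero groups $Z^0_j$ are the $Z^0_{md}=\Fp\,b^m$. Hence $E^2_{0,*}=\Fp[\beta]$.

The group $\Gr^{\nu_{j-1}}Q^1_j$ is non-zero exactly for $j=(m+1)d+1$. It is then generated by $\tau b^{m+1}$, which is the leading term of $b^m\tau\gamma_0$. Hence $E^2_{-2,*}=\Fp[\beta]\{\lambda\gamma\}$.

For the middle column, the elements $b^m\gamma_0$ form a basis of $\bigoplus_jZ^1_j$. The graded pieces of $(Q^0_j)^{>\nu_{j-1}}$ are of two kinds. First, for $j=md$ there is the line $\Fp\,\tau b^m$, generated by the image of $\beta^m\lambda$. Second, for $j\geq1$ there are the pieces $kz^{n_{j,i}}$. Write $j=j_0+md$ with $1\leq j_0\leq d$. The degree $m\nu_d$ of $b^m$ is a multiple of $p$, so $n_{j,i}=n_{j_0,i}+m\nu_d$. Therefore the classes $\beta^m\alpha^{(j_0)}_{i,l}$ with $1\leq l\leq f_K$ give an $\Fp$-basis of $kz^{n_{j,i}}$. Altogether, the classes $\beta^m\gamma$, $\beta^m\lambda$ and $\beta^m\alpha^{(j_0)}_{i,l}$ form an $\Fp$-basis of $E^2_{-1,*}$.

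Finally, $d^2$ changes the parity of the row, and the odd rows vanish. For $r\geq3$, the source and target of $d^r$ cannot both lie in the columns $0,-1,-2$. So all differentials vanish, and the spectral sequence collapses at $E^2$.
\end{proof}

\begin{thebibliography}{AKN24}

\bibitem[AKN23]{AKN23} B.~Antieau, A.~Krause and T.~Nikolaus, \emph{Prismatic cohomology relative to $\delta$-rings}, arXiv:2310.12770.

\bibitem[AKN24]{AKN24} B.~Antieau, A.~Krause and T.~Nikolaus, \emph{On the $K$-theory of $\mathbb{Z}/p^n$}, arXiv:2405.04329.

\bibitem[BM]{BM} B.~Bhatt and A.~Mathew, \emph{Syntomic complexes and $p$-adic \'etale Tate twists}, arXiv:2202.04818.

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019), 199--310.

\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES \textbf{63} (1986), 107--152.

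\bibitem[B\"oM]{BoM} M.~B\"okstedt and I.~Madsen, \emph{Topological cyclic homology of the integers}, Ast\'erisque \textbf{226} (1994), 57--143.

\bibitem[DZ]{DZ} H.~Du and L.~Zhao, \emph{A prismatic Herr complex for Bloch--Kato Selmer groups}, arXiv:2611.37653.

\bibitem[HM97]{HM97} L.~Hesselholt and I.~Madsen, \emph{Cyclic polytopes and $K$-theory of truncated polynomial algebras}, Invent. Math. \textbf{130} (1997), 73--97.

\bibitem[HM03]{HM03} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of local fields}, Ann. of Math. \textbf{158} (2003), 1--113.

\bibitem[KS]{KS} A.~Krause and A.~Senger, \emph{Exact bounds for even vanishing of $K_*(\mathbb{Z}/p^n)$}, arXiv:2409.20523.

\bibitem[Ku]{Ku} M.~Kurihara, \emph{A note on $p$-adic \'etale cohomology}, Proc. Japan Acad. Ser. A \textbf{63} (1987), 275--278.

\bibitem[LW]{LW} R.~Liu and G.~Wang, \emph{Topological cyclic homology of local fields}, Invent. Math. \textbf{230} (2022), 851--932; arXiv:2012.15014.

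\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. \textbf{305} (2017), 994--1084.

\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Ro]{Ro} J.~Rognes, \emph{Topological cyclic homology of the integers at two}, J. Pure Appl. Algebra \textbf{134} (1999), 211--286.

\bibitem[Ts]{Ts} S.~Tsalidis, \emph{On the topological cyclic homology of the integers}, Amer. J. Math. \textbf{119} (1997), 103--125.

\end{thebibliography}

\end{document}
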